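\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\zm}{\zeta^{\mathfrak m}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\tP}{\widetilde{P}}
\DeclareMathOperator{\dep}{dp}

\begin{document}

\title{Evaluation of $\zeta(2,\ldots,2,k,2,\ldots,2)$ and its exact depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
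Zagier evaluated $\zeta(2,\ldots,2,3,2,\ldots,2)$ by single zeta values, and Charlton and Keilthy evaluated $\zeta(2,\ldots,2,4,2,\ldots,2)$ by double zeta values. We prove one identity which, for every $k\geq3$, evaluates $\zeta(2,\ldots,2,k,2,\ldots,2)$ by classical multiple zeta values of depth at most $k-2$, with coefficients in $\Q[\pi^2]$. The identity is motivic, and we use it to find the exact motivic depth of each of these values. We then show that period polynomials forbid any further extension: up to duality, no other middle index can always be reduced to depth at most its block degree. The bound $k-2$ also holds for the multiple $t$ values $t(2,\ldots,2,k,2,\ldots,2)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

To positive integers $k_1,\ldots,k_d$ with $k_d\geq2$ one attaches the multiple zeta value (MZV)
\[
\zeta(k_1,\ldots,k_d)=\sum_{0<n_1<\cdots<n_d}\frac1{n_1^{k_1}\cdots n_d^{k_d}}\,,
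\]
of weight $k_1+\cdots+k_d$ and depth $d$. Relations can lower the depth drastically, as in $\zeta(\{2\}^n)=\pi^{2n}/(2n+1)!$, where $\{2\}^n$ stands for $n$ entries $2$. To prove that a reduction is optimal one passes to the algebra $\cH$ of motivic MZVs \cite{Br12}. We treat $\pi^2=6\zm(2)$ as a scalar, and put
\[
\cD_n=\langle\zm(k_1,\ldots,k_d)\mid d\leq n\rangle_{\Q[\pi^2]}\,,\qquad \dep(\xi)=\min\{n\mid\xi\in\cD_n\}\,.
\]

A second invariant of an index is its \emph{block degree} \cite{Ch21,Ke22}, the number of pairs of equal adjacent letters in the word $0\,10^{k_1-1}\cdots10^{k_d-1}\,1$. It induces the coradical filtration, and it does not change when $2$'s are added at either end of the index. One may therefore ask whether $\zeta(\{2\}^a,\bk,\{2\}^b)$ can be reduced to depth at most its block degree, however large $a$ and $b$ are. This is not automatic, because cusp forms make the depth filtration smaller than the coradical one \cite{Ih,GKZ,Br21}.

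For a single entry $\bk=(k)$ the block degree is $k-2$. Zagier's formula \cite{Za} gives a positive answer for $k=3$, and the evaluation of Charlton and Keilthy \cite{CK} does so for $k=4$. For general $k$, Zhao's 2-1 theorem \cite{Zh} gives sums of bounded depth, but they are alternating; see \cite{HS} for a common framework for the formulas of Zagier and Zhao. The descent from alternating to classical MZVs need not respect depth, and in \cite{CK} it rests on a doubling identity in depth two. Keilthy \cite{Ke23} treats certain linear combinations in higher block degree, modulo products and lower block degree, and Charlton \cite{Ch26} bounds the depth of certain sums of MZVs with a fixed ending. We know of no earlier bound for $\dep\zm(\{2\}^a,k,\{2\}^b)$ that is independent of $a$ and $b$, for any $k\geq5$.

We evaluate all $k$ at once. Let
\begin{gather*}
G_k(x,y)=\sum_{a,b\geq0}(-1)^{a+b}\zeta(\{2\}^a,k,\{2\}^b)x^{2a}y^{2b}\,,\qquad G(x,y,z)=\sum_{k\geq2}G_k(x,y)z^{k-2}\,,\\
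E(x,y,z)=xG(x,y,z)-yG(y,x,-z)\,,
\end{gather*}
so that $xG(x,y,z)$ is the part of $E$ which is odd in $x$. Write
\[
u=\frac{x+y}2\,,\quad v=\frac{x-y}2\,,\quad S(t)=\frac{\sin\pi t}{\pi}\,,\quad s(t)=\frac{S(t)}t\,,\quad A(t)=\sum_{n\geq1}\zeta(2n+1)t^{2n}\,,
\]
and define
\[
\nu_m=\prod_{n=1}^m\frac{(n+x-z)(n+y+z)}{(n+x+z)(n+y-z)}\,,\qquad\nu=\lim_{m\to\infty}\nu_m\,,\qquad K(t)=\sum_{m\geq1}\Big(\frac{\nu_{m-1}}{m+t}-\frac\nu m\Big)\,.
\]
The Taylor coefficients of $\nu$ and $K$ are the combinations of classical MZVs given in \eqref{eq:expand}.

\begin{thm}\label{thm:eval}
We have
\begin{equation}\label{eq:main}
(x+z)(y-z)E(x,y,z)=\big(S(x)+S(y)\big)R-\nu\cos(\pi u)\frac{S(v+z)}{s(z)}\,,
\end{equation}
where
\[
R=\frac{x+z}{x+y}-\frac\nu2+z\,\frac{(z-v)K(u)+2vK(y-z)}{v+z}+z\nu\big(A(v)-2A(2v)-A(z)\big)\,.
\]
The same identity holds for motivic MZVs.
\end{thm}

The coefficients of $z$ and $z^2$ give evaluations of the kind found in \cite{Za} and \cite{CK}. In general the coefficient of $z^{k-2}$ involves only depth at most $k-2$. We can say exactly when less is possible.

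\begin{thm}\label{thm:depth}
For all $a,b\geq0$ and $k\geq3$,
\[
\dep\zm(\{2\}^a,k,\{2\}^b)=
\begin{cases}
k-2&\text{if }a+b\geq k-3\,,\\
a+b+1&\text{if $a+b<k-3$ and $k-a-b$ is odd}\,,\\
a+b&\text{if $a+b<k-3$ and $k-a-b$ is even}\,.
\end{cases}
\]
\end{thm}

The duality $\zm(\{2\}^a,\{1\}^j,\{2\}^{b+1})=\zm(\{2\}^b,j+2,\{2\}^a)$ carries this over to $\bk=(\{1\}^j)$. For every other middle index the answer to the question above is negative.

\begin{thm}\label{thm:converse}
Let $\bk$ be a non-empty index which neither begins nor ends with $2$, and let $r$ be the block degree of $(\{2\}^a,\bk,\{2\}^b)$. Suppose that $\bk$ is not of the form $(k)$ or $(\{1\}^j)$. Then the values $\zm(\{2\}^a,\bk,\{2\}^b)$ with $a+b=N$ and $b\geq1$ span, modulo $\cD_{r+1}$, a space of dimension at least
\[
\frac{N}{3\cdot2^{r-1}}-O_{\bk}(1)\,.
\]
In particular, for all large $N$ a positive proportion of them have depth at least $r+2$.
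\end{thm}

Our upper bounds hold unconditionally for real MZVs, while the lower bounds are motivic statements. For the indices of Theorem~\ref{thm:converse} we prove no upper bound. The homological Broadhurst--Kreimer conjecture suggests that depth $2r$ suffices; see \cite[\S5]{CK}.

Section~\ref{sec:back} collects the motivic tools. In Section~\ref{sec:depth} we deduce Theorems~\ref{thm:depth} and~\ref{thm:converse} from the evaluation and from two computations, which are carried out in Section~\ref{sec:tech}. Section~\ref{sec:t} treats multiple $t$ values. Theorem~\ref{thm:eval} is proved for real numbers in Appendix~\ref{app:an} and lifted to $\cH$ in Appendix~\ref{app:mot}.

\section{The motivic derivations and the two filtrations}\label{sec:back}

\subsection{Motivic multiple zeta values}
We follow \cite{Br12}. Outside Section~\ref{sec:t} and Appendix~\ref{app:an}, all generating series have coefficients in $\cH$. For a word $W=a_0\cdots a_{n+1}$ in the letters $0,1$, write $I(W)=I^{\mathfrak m}(a_0;a_1,\ldots,a_n;a_{n+1})$ for the shuffle regularised motivic iterated integral of weight $n$. Thus
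\[
\zm(k_1,\ldots,k_d)=(-1)^dI(0\,10^{k_1-1}\cdots10^{k_d-1}\,1)\,,\qquad\sum_{n\geq0}I\big((01)^{n+1}\big)t^{2n}=s(t)\,.
\]
For $n\geq1$, the integral $I(W)$ vanishes if $a_0=a_{n+1}$. It is invariant under $0\leftrightarrow1$, and reversing $W$ multiplies it by $(-1)^n$. The regularised double shuffle relations hold in $\cH$; see \cite{So,Br21}.

Let $w\geq3$ be odd, and let $\psi\colon\cH\to\Q$ be a linear form which is supported in weight $w$ and vanishes on products. Composing the infinitesimal coaction with $\psi$ gives a $\Q[\pi^2]$-linear derivation $\partial$ of $\cH$, namely
\begin{equation}\label{eq:der}
\partial I(W)=\sum_V\psi(I(V))\,I(W/V)\,.
\end{equation}
Here $V$ runs over the subwords of $w+2$ consecutive letters of $W$, and $W/V$ is obtained by deleting the $w$ interior letters of $V$. For each $w$ we fix one such form $\psi_w$ with $\psi_w(\zm(w))=1$, and call its derivation $\partial_w$.

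\begin{thm}[Brown \cite{Br12}]\label{thm:brown}
An element of weight $N\geq2$ which is killed by all such $\partial$ with $w<N$ lies in $\Q\zm(N)$. The $\zm(k_1,\ldots,k_d)$ with all $k_i\in\{2,3\}$ form a basis of $\cH$.
\end{thm}

We will need to differentiate infinite products. If $\sum a_i=\sum b_i$, then
\[
F=\prod_{n\geq1}\frac{\prod_i(1+a_i/n)}{\prod_i(1+b_i/n)}
\]
expands into MZVs with all entries at least $2$. By the stuffle product, $\log F$ equals $\sum_{j\geq2}(-1)^{j-1}\zm(j)(\sum a_i^j-\sum b_i^j)/j$. With the odd polynomial $\gamma(t)=\psi(\zm(w))t^w/w$, this gives
\begin{equation}\label{eq:prod}
\partial F=\psi(F)F\,,\qquad\psi(F)=\sum\gamma(a_i)-\sum\gamma(b_i)\,.
\end{equation}

\subsection{The depth filtration}
Put $Z(t_0)=1$ and
\begin{align*}
Z(t_0;t_1,\ldots,t_d)&=(-1)^d\sum_{n_i\geq0}I(0\,0^{n_0}10^{n_1}\cdots10^{n_d}\,1)\,t_0^{n_0}\cdots t_d^{n_d}\\
&=\sum_{k_i\geq1}\zm(k_1,\ldots,k_d)\prod_{i=1}^d(t_i-t_0)^{k_i-1}\,.
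\end{align*}
The second equality is the shuffle regularisation of the leading zeros. The coefficients lie in $\cD_d$. The shuffle antipode gives
\begin{equation}\label{eq:anti}
\psi Z(t_0;t_1,\ldots,t_d)=(-1)^{d+1}\psi Z(-t_d;-t_{d-1},\ldots,-t_0)\,,
\end{equation}
and \eqref{eq:der} becomes the usual formula for the Ihara action (cf.\ \cite{Br21}),
\begin{equation}\label{eq:ihara}
\begin{aligned}
\partial Z(t_0;\ldots,t_d)={}&\sum_{0\leq i<j\leq d}\psi Z(t_i;\ldots,t_j)\,Z(t_0;\ldots,t_i,t_{j+1},\ldots,t_d)\\
&-\sum_{1\leq i<j\leq d}\psi Z(t_i;\ldots,t_j)\,Z(t_0;\ldots,t_{i-1},t_j,\ldots,t_d)\,.
\end{aligned}
\end{equation}
The two sums account for the subwords $0\cdots1$ and $1\cdots0$ respectively. The subwords $1\cdots1$ occur in both and cancel. In particular $\partial\cD_n\subset\cD_{n-1}$. We also have $\cD_m\cD_n\subset\cD_{m+n}$.

\begin{prop}[Parity theorem \cite{IKZ,Pa}]\label{prop:parity}
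If $k_1+\cdots+k_d-d$ is odd, then $\zm(k_1,\ldots,k_d)\in\cD_{d-1}$.
\end{prop}

To obtain this motivic form, recall that the linearised double shuffle equations have no non-zero solution of odd degree \cite[\S8]{IKZ}. Modulo $\cD_{d-1}$, the value is therefore a combination of products of two MZVs whose depths add up to $d$. One factor of each product again has weight and depth of opposite parity, so induction applies, starting from $\zm(2n)\in\Q\pi^{2n}$.

We can now expand $\nu$ and $K$. Let $\eta=v+z$ and $c=2vz/\eta$. Then
\[
\frac{\nu_n}{\nu_{n-1}}=1+c\Big(\frac1{n+u-\eta}-\frac1{n+u+\eta}\Big)\,.
\]
Introduce the formal combination of points $\rho=c[\eta]-c[-\eta]$, extend $Z$ multilinearly to such combinations, and put
\[
\Pi(t)=\sum_{d\geq0}Z(t;\{\rho\}^d)\,,\qquad\cK(t,t')=\sum_{d\geq0}Z(t;\{\rho\}^d,t')\,.
\]
Each $\rho$ acts as $4vz$ times a divided difference, so the $d$-th terms are power series divisible by $z^d$. Multiplying out $\nu_m$ gives
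\begin{equation}\label{eq:expand}
\nu=\Pi(u)\,,\qquad K(u)=\cK(u,0)\,,\qquad K(y-z)=\cK(u,\eta)\,.
\end{equation}
Only the last entry of an index occurring here can be $1$. The shuffle and stuffle regularisations then agree, and they amount to the subtraction of $\nu/m$ in $K$. We take \eqref{eq:expand} as the motivic definition of these series.

\subsection{The block filtration}
Cutting a word between equal adjacent letters splits it into alternating blocks. Let $I[n_0,\ldots,n_r]$ be the integral of a word whose blocks have lengths $n_0+1,\ldots,n_r+1$. Its weight is $\sum n_i+r-1$, and its endpoints differ exactly when $\sum n_i$ is odd. We only consider such words. Let $\cB_r$ be the $\Q$-span of the integrals with at most $r+1$ blocks, and put
\[
B(x_0,\ldots,x_r)=\sum I[n_0,\ldots,n_r]\,x_0^{n_0}\cdots x_r^{n_r}\,.
\]
In Keilthy's formulation \cite{Ke22,Ke23}, the motivic version of Zagier's formula \cite{Za,Br12} gives
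\begin{equation}\label{eq:p}
\psi_{2i+1}B(x,y)=(y-x)p_i(x,y)\,,\qquad p_i(x,y)=2(x+y)^{2i}-\frac{(x+y)^{2i}-(x-y)^{2i}}{4^i}\,.
\end{equation}
All $2i+1$ coefficients of $p_i$ are positive.

In \eqref{eq:der}, an alternating subword $V$ has equal endpoints and does not contribute. A subword which meets three or more blocks contributes to $\cB_{r-2}$. Hence $\partial\cB_r\subset\cB_{r-1}$, and modulo $\cB_{r-2}$ we have
\begin{equation}\label{eq:block}
\partial_wI[n_0,\ldots,n_r]\equiv\sum_{i=0}^{r-1}\ \sum_{\substack{l+l'=w\\ l\leq n_i,\ l'\leq n_{i+1}}}\psi_w(I[l,l'])\,I[n_0,\ldots,n_i+n_{i+1}-w+1,\ldots,n_r]\,.
\end{equation}

\section{The depth of a fixed index surrounded by twos}\label{sec:depth}

The following two propositions are proved in Section~\ref{sec:tech}. Write $f^\tau(x,y,z)=f(y,x,-z)$, and put
\[
\chi=\psi(\nu)=\gamma(x-z)+\gamma(y+z)-\gamma(x+z)-\gamma(y-z)\,.
\]

\begin{prop}\label{prop:dG}
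For every $\psi$ as above,
\begin{align}
\partial G&=\chi G+\psi(G)\,\frac{x^2s(x)-y^2s(y)}{x^2-y^2}+\psi(G^\tau)\,y^2\,\frac{s(x)-s(y)}{x^2-y^2}\,,\label{eq:dG}\\
\partial E&=\chi E+\psi(E)\,\frac{S(x)+S(y)}{x+y}\,.\label{eq:dE}
\end{align}
\end{prop}

\begin{prop}\label{prop:rank}
Let $n\geq1$. The integrals $I[m,n,m']$ of weight $2M+2$ in which $m$ has a prescribed parity span, modulo $\cD_3+\cB_1$, a space of dimension at least $\dim\cS_{2M+2}-2n$. Here $\cS_{2M+2}$ is the space of cusp forms of weight $2M+2$ for $\mathrm{SL}_2(\mathbb Z)$.
\end{prop}

\subsection{A single middle entry}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
Let $\cR$ be the ring of series $\sum_jf_j(x,y)z^j$ with $f_j\in\cD_j[[x,y]]$. It contains $\Q[\pi^2][[x,y,z]]$ and $z(A(v)-2A(2v)-A(z))$. By \eqref{eq:expand} it also contains $\nu$, $zK(u)$ and $zK(y-z)$. Theorem~\ref{thm:eval} therefore gives $qE\in\cR$, where
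\[
q=(x+y)(v+z)(x+z)(y-z)\,.
\]
Write $E=\sum E_jz^j$, and suppose that $E_i\in\cD_i[[x,y]]$ for $i<j$. Then $q(x,y,0)E_j\in\cD_j[[x,y]]$. Since $q(x,y,0)\neq0$ and $(\cH/\cD_j)[[x,y]]$ is torsion free over $\Q[x,y]$, we get $E_j\in\cD_j[[x,y]]$. Thus $\zm(\{2\}^a,k,\{2\}^b)\in\cD_{k-2}$. The value trivially lies in $\cD_{a+b+1}$, and by Proposition~\ref{prop:parity} it lies in $\cD_{a+b}$ when $k-a-b$ is even. This proves the upper bounds.

For the lower bounds take $\psi=\psi_3$ in \eqref{eq:dG}. Then $\chi=2z(y^2-x^2)$ and $\psi(G)=z$, so $\partial_3G_k=2(y^2-x^2)G_{k-1}$ for $k\geq4$. For $j\leq k-3$ it follows that
\[
\partial_3^j\zm(\{2\}^a,k,\{2\}^b)=2^j\sum_{i=0}^j(-1)^i\binom ji\zm(\{2\}^{a-j+i},k-j,\{2\}^{b-i})\,,
\]
where terms with a negative number of twos are omitted.

If $a+b\geq k-3$, take $j=k-3$. The sum is not empty, so it is non-zero by Theorem~\ref{thm:brown}. It has odd weight and hence is not in $\cD_0$. The depth is therefore at least $k-2$.

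If $a+b<k-3$, take $j=a+b$. We obtain a non-zero multiple of $\zm(k-a-b)$. The depth is therefore at least $a+b$, and at least $a+b+1$ when $k-a-b$ is odd.
\end{proof}

\begin{remark}
Allowing polynomials does not improve the uniform bound: for $k\geq4$ and $a\geq k-2$, the value $\zm(\{2\}^a,k)$ is not in the algebra generated by $\cD_{k-3}$. Indeed, let $n=a-k+4\geq2$. The derivation $\Theta=\mathrm{ad}(\partial_3)^{k-3}\partial_{2n+1}$ kills that algebra. Write \eqref{eq:dG} as $\partial_wG=\chi_wG+C_w$, where $C_w$ has coefficients in $\Q[\pi^2]$. Then
\[
\Theta G=(-\chi_3)^{k-4}(\chi_{2n+1}C_3-\chi_3C_{2n+1})\,.
\]
Taking the coefficient of $x^{2a}z^{k-2}$ and using \eqref{eq:p}, we find
\[
(-1)^a\Theta\zm(\{2\}^a,k)=2^{k-3}\big(4n(1-4^{-n})-3\big)\neq0\,.
\]
\end{remark}

\subsection{All other middle indices}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
We have $\zm(\{2\}^a,\bk,\{2\}^b)=\pm I[2a+\alpha,\bn,2b+\beta]$, where $\alpha$, $\beta$ and $\bn=(n_1,\ldots,n_{r-1})$ depend only on $\bk$. If all $n_i$ vanish, then the word has only one run of repeated letters, and $\bk$ is $(k)$ or $(\{1\}^j)$. So $r\geq2$ and $\bn\neq0$.

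Put $|\bn|=\sum n_i$. For $L+|\bn|$ odd, consider the family $I[m,\bn,L-m]$, where $0\leq m\leq L$ and $m$ has a prescribed parity. We claim that modulo $\cD_{r+1}+\cB_{r-1}$ it spans a space of dimension at least $L/(3\cdot2^r)-O_{\bn}(1)$. The theorem follows on taking $L=2N+\alpha+\beta$ and discarding $O(1)$ members.

For $r=2$ the claim is Proposition~\ref{prop:rank}, since $\dim\cS_{2M+2}=M/6+O(1)$. Let $r\geq3$. After reversing the words if necessary, we may assume that $\bn'=(n_2,\ldots,n_{r-1})$ is non-zero. Let $L$ be large, and let $w$ be the least odd integer with $2w>L+|\bn|$. If $m\geq w$, then $|\bn|+L-m<w$, so only $i=0$ contributes to \eqref{eq:block}. Thus
\[
\partial_wI[m,\bn,L-m]\equiv C\cdot I[m+n_1-w+1,\bn',L-m]\pmod{\cB_{r-2}}\,,
\]
where $C=\sum_{l'=0}^{n_1}\psi_w(I[w-l',l'])$. By \eqref{eq:p} this sum telescopes to minus a coefficient of $p_{(w-1)/2}$, so $C\neq0$.

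As $m$ varies we obtain all but $O_{\bn}(1)$ members of a family attached to $\bn'$ and to $L'=L+n_1-w+1=L/2+O_{\bn}(1)$. Since $\partial_w$ maps $\cD_{r+1}+\cB_{r-1}$ into $\cD_r+\cB_{r-2}$, the claim follows by induction on $r$.
\end{proof}

\section{Proofs of the two propositions}\label{sec:tech}

\subsection{Derivations of the generating series}

\begin{proof}[Proof of Proposition~\ref{prop:dG}]
Let $W_{a,j,b}=(01)^{a+1}0^j(01)^{b+1}$, so that $G=-\sum I(W_{a,j,b})x^{2a}y^{2b}z^j$. A subword $V$ which contributes to \eqref{eq:der} has distinct endpoints and is not alternating. This forces $j\geq1$ and leaves four possibilities, in which $1\leq i\leq j$, $0\leq a'\leq a$ and $0\leq b'\leq b$:
\[
\begin{array}{l|l}
V&W_{a,j,b}/V\\ \hline
0^i(01)^{b'+1}&W_{a,j-i,b-b'}\\
\text{the reverse of }0^i(01)^{a'+1}&W_{a-a',j-i,b}\\
W_{a',j,b'}&(01)^{a-a'+b-b'+1}\\
\text{the reverse of }W_{b',j,a'},\text{ with }b'<b\quad&(01)^{a-a'+b-b'+1}
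\end{array}
\]
Regularising the leading zeros gives
\[
\sum_{i,b\geq0}I\big(0^i(01)^{b+1}\big)y^{2b}z^i=\prod_{n\geq1}\Big(1-\frac{y^2}{(n+z)^2}\Big)\,.
\]
By \eqref{eq:prod}, $\psi$ sends this series to $\theta(y,z)=\gamma(z+y)+\gamma(z-y)-2\gamma(z)$, which vanishes at $z=0$. The first two rows therefore contribute $(\theta(y,z)+\theta(x,-z))G=\chi G$.

Write $s(t)=\sum s_nt^{2n}$. The last two rows contribute
\[
\psi(G)\sum_{a,b\geq0}s_{a+b}\,x^{2a}y^{2b}+\psi(G^\tau)\,y^2\sum_{a,b\geq0}s_{a+b+1}\,x^{2a}y^{2b}\,.
\]
This proves \eqref{eq:dG}. Since $E=xG-yG^\tau$ and $\chi^\tau=\chi$, we deduce
\[
\partial E-\chi E=\psi(E)\,\frac{x^2s(x)-y^2s(y)-xy\big(s(x)-s(y)\big)}{x^2-y^2}\,,
\]
which is \eqref{eq:dE}.
\end{proof}

\subsection{The period polynomial obstruction}
By a \emph{period polynomial} we mean a homogeneous $P\in\Q[X^2,Y^2]$ of degree $2M$ such that
\[
P(X,Y)+P(Y,X)=0\,,\qquad P(X,Y)+P(Y,X+Y)+P(X+Y,X)=0\,.
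\]
By the Eichler--Shimura--Manin theorem, those with $P(X,0)=0$ form a space $\mathcal W$ of dimension $\dim\cS_{2M+2}$; see \cite{GKZ,Br21}. For $P=\sum_{i,j\geq1}a_{ij}X^{2i}Y^{2j}\in\mathcal W$, put $c_i=4^{-i}-1$ and
\[
\tP(X,Y)=\sum_{i,j}a_{ij}c_j\Big(c_iX^{2i}Y^{2j}+(Y^{2i}-X^{2i})(X-Y)^{2j}\Big)\,.
\]

\begin{lem}\label{lem:hecke}
The map $P\mapsto\tP$ is injective, and $\tP$ is a period polynomial.
\end{lem}

\begin{proof}
If $P\neq0$, scale it so that the numbers $b_{ij}=a_{ij}c_ic_j$ are $2$-integral and not all even. Each $1/c_i$ is $2$-adically even, so $\tP\equiv\sum b_{ij}X^{2i}Y^{2j}\not\equiv0\pmod 2$.

Put $Q(t)=P(Y,t)-P(X,t)$. The three-term relation gives $Q(X\pm Y)=-P(X,Y)$. Applied at $(\frac{X+Y}2,\pm\frac{X-Y}2)$, it gives $Q(\frac{X+Y}2)=Q(\frac{X-Y}2)$. Now
\[
\tP=\sum a_{ij}c_ic_jX^{2i}Y^{2j}+Q\big(\tfrac{X-Y}2\big)-Q(X-Y)\,.
\]
Hence $\tP$ is even in each variable, and $4^M\tP=(1+2^{2M+1})P-T$, where
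\[
T(X,Y)=\big(P(2X,Y)+P(2X,X+Y)\big)-\big(P(2Y,X)+P(2Y,X+Y)\big)\,.
\]
If $X_1+X_2+X_3=0$, then $T(X_i,X_j)=h_i-h_j$ for $i\neq j$, with $h_i=\sum_{l\neq i}P(2X_i,X_l)$. So $T$ satisfies both relations.
\end{proof}

The polynomial $T$ is the image of $P$ under the Hecke operator $T_2$ \cite{Man}. This operator also appears in Ma's work on alternating double zeta values \cite{Ma}.

\begin{proof}[Proof of Proposition~\ref{prop:rank}]
For $P\in\mathcal W$ let $\partial_P=\sum a_{ij}\partial_{2j+1}\partial_{2i+1}$. These are the Ihara--Takao elements \cite{Ih}. As $a_{ij}=-a_{ji}$, the operator $\partial_P$ is a derivation. Its restriction to weight $2M+2$ is therefore a linear form which kills products. It also kills $\cB_1$ and $\cD_1$. By \eqref{eq:ihara} it sends the weight $2M+2$ part of $Z(0;X,Y)$ to
\[
P(X,Y)+P(Y-X,X)-P(Y-X,Y)=0\,.
\]
So it kills $\cD_2$ in this weight, and then $\cD_3$ by Proposition~\ref{prop:parity}. It remains to bound from below the rank of the pairing between the forms $\partial_P$ and our integrals.

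In generating series, \eqref{eq:p} and \eqref{eq:block} give
\[
\partial_{2i+1}B(x,y,z)\equiv p_i(x,y)\big(B(y,z)-B(x,z)\big)+p_i(y,z)\big(B(x,z)-B(x,y)\big)\pmod{\cB_0}\,.
\]
Hence $\partial_P$ sends the weight $2M+2$ part of $B(x,y,z)$ to $(z-x)\Omega$, where
\[
\Omega=\sum_{i,j}a_{ij}\big(p_i(x,y)p_j(y,z)+p_i(y,z)p_j(z,x)+p_i(z,x)p_j(x,y)\big)\,.
\]
This polynomial is totally antisymmetric.

We split $\Omega$ according to parity. The part of $p_i(x,y)$ even in both variables is twice that of $(x-y)^{2i}$, and the part odd in both is $2c_i$ times that of $(x-y)^{2i}$. The totally even part of $\Omega$ is therefore $4$ times that of
\[
P(x-y,y-z)+P(y-z,z-x)+P(z-x,x-y)=0\,.
\]
In the same way, the part of $\Omega$ odd in $x$ and $z$ is $4J(x,y,z)$, where $J$ is the part of $\tP(x-y,z-y)$ odd in $x$ and $z$. By antisymmetry,
\[
\tfrac14\Omega=J(x,y,z)-J(x,z,y)+J(z,x,y)\,.
\]

Suppose that $\tP=X^DY^{2j}+O(Y^{2j+2})$ with $2j\geq3n$. Antisymmetry of $\tP$ gives $D>2j\geq4$. Let $\omega=-\sum_{l\text{ odd}}\binom{2j}ly^lz^{2j-l}$ be the odd part of $(z-y)^{2j}$. Up to terms of higher degree in $(y,z)$,
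\[
J(x,y,z)-J(x,z,y)=Dx^{D-1}(z-y)\omega+\cdots\,,\qquad J(z,x,y)=\tbinom D2x^{D-2}(z^2-y^2)\omega+\cdots\,.
\]
The second formula uses $\tP(z-x,y-x)=\tP(x-z,z-y)-\tP(x-y,z-y)$, which holds by Lemma~\ref{lem:hecke}. The parts of $\frac14(z-x)\Omega$ that are even and odd in $x$ thus begin with
\[
-Dx^D(z-y)\omega\qquad\text{and}\qquad-\tfrac D2x^{D-1}\big((D-3)z^2+2yz-(D-1)y^2\big)\omega\,.
\]
In both, the coefficient of $y^n$ is non-zero. This is immediate except for the second expression with $n$ odd. There we need $(D-3)\binom{2j}n\neq(D-1)\binom{2j}{n-2}$, which holds because $2j\geq3n$ implies $\binom{2j}n>4\binom{2j}{n-2}$.

By Lemma~\ref{lem:hecke}, the non-zero polynomials $\tP$ have $\dim\cS_{2M+2}$ different orders of vanishing $2j$ at $Y=0$. At most $2n$ of these are less than $3n$. Choose one $\tP$ for each remaining order, and take the coefficient of $y^n$ in the prescribed parity part of $(z-x)\Omega$. The resulting polynomials vanish to different orders at $z=0$, so they are linearly independent.
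\end{proof}

\section{An application to multiple $t$ values}\label{sec:t}

The multiple $t$ value $t(k_1,\ldots,k_d)$ is the MZV series with all $n_i$ odd. Murakami \cite{Mu} showed that it is a combination of classical MZVs when all $k_i\geq2$, and evaluated $t(\{2\}^a,3,\{2\}^b)$ by single zeta values. Charlton, Hoffman and Sato \cite{CHS} made the descent explicit. Combined with our evaluation, their formula bounds the depth.

\begin{cor}
For $a,b\geq0$ and $k\geq3$, the real number $t(\{2\}^a,k,\{2\}^b)$ is a $\Q[\pi^2]$-linear combination of classical MZVs of depth at most $k-2$.
\end{cor}

\begin{proof}
For this index the descent formula of \cite{CHS} reads
\begin{align*}
2^{2a+2b+k}t(\{2\}^a,k,\{2\}^b)={}&\zeta(\{2\}^a,k,\{2\}^b)-2\sum_{i=1}^a(-1)^i\zeta(2i)\zeta(\{2\}^{a-i},k,\{2\}^b)\\
&+2^{k-1}\sum_{j=0}^b(-1)^{a+j}\zeta(\{2\}^{b-j})\,\zeta^{1/2}(2j+1,\{1\}^{k-3},2a+2)\,.
\end{align*}
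Here $\zeta^{1/2}$ is the sum of the MZVs obtained by replacing any set of commas by plus signs, with a factor $\frac12$ for each replacement. Theorem~\ref{thm:depth} applies to the first line. In each $\zeta^{1/2}$, the only term of depth greater than $k-2$ has depth $k-1$ and weight $2a+2j+k$, so Proposition~\ref{prop:parity} applies to it.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Br12} F. Brown, \emph{Mixed Tate motives over $\mathbb Z$}, Ann. of Math. 175 (2012), 949--976.
\bibitem{Br21} F. Brown, \emph{Depth-graded motivic multiple zeta values}, Compos. Math. 157 (2021), 529--572.
\bibitem{Ch21} S. Charlton, \emph{The alternating block decomposition of iterated integrals and cyclic insertion on multiple zeta values}, Q. J. Math. 72 (2021).
\bibitem{Ch26} S. Charlton, \emph{Multiple zeta values ending with a fixed string}, arXiv:2606.09544.
\bibitem{CHS} S. Charlton, M. E. Hoffman and N. Sato, \emph{An explicit Galois descent for multiple $t$-values of maximal height}, arXiv:2605.10262.
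\bibitem{CK} S. Charlton and A. Keilthy, \emph{Evaluation of $\zeta(2,\ldots,2,4,2,\ldots,2)$ and period polynomial relations}, arXiv:2210.03616.
\bibitem{GKZ} H. Gangl, M. Kaneko and D. Zagier, \emph{Double zeta values and modular forms}, in Automorphic forms and zeta functions, World Scientific, 2006, 71--106.
\bibitem{HS} M. Hirose and N. Sato, \emph{Iterated beta integrals}, arXiv:2603.25717.
\bibitem{IKZ} K. Ihara, M. Kaneko and D. Zagier, \emph{Derivation and double shuffle relations for multiple zeta values}, Compos. Math. 142 (2006), 307--338.
\bibitem{Ih} Y. Ihara, \emph{Some arithmetic aspects of Galois actions in the pro-$p$ fundamental group of $\mathbb P^1-\{0,1,\infty\}$}, Proc. Sympos. Pure Math. 70 (2002), 247--273.
\bibitem{Ke22} A. Keilthy, \emph{Motivic multiple zeta values and the block filtration}, J. Number Theory 238 (2022).
\bibitem{Ke23} A. Keilthy, \emph{Relating depth graded and block graded motivic Lie algebras}, arXiv:2307.08089.
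\bibitem{Ma} D. Ma, \emph{Connections between double zeta values relative to $\mu_N$, Hecke operators $T_N$, and newforms of level $\Gamma_0(N)$ for $N=2,3$}, preprint, 2015.
\bibitem{Man} Yu. I. Manin, \emph{Periods of parabolic forms and $p$-adic Hecke series}, Math. USSR Sb. 21 (1973), 371--393.
\bibitem{Mu} T. Murakami, \emph{On Hoffman's $t$-values of maximal height and generators of multiple zeta values}, Math. Ann. 382 (2022), 421--458.
\bibitem{Pa} E. Panzer, \emph{The parity theorem for multiple polylogarithms}, J. Number Theory 172 (2017), 93--113.
\bibitem{So} I. Soud\`eres, \emph{Motivic double shuffle}, Int. J. Number Theory 6 (2010), 339--370.
\bibitem{WZ} H. S. Wilf and D. Zeilberger, \emph{Rational functions certify combinatorial identities}, J. Amer. Math. Soc. 3 (1990), 147--158.
\bibitem{Za} D. Zagier, \emph{Evaluation of the multiple zeta values $\zeta(2,\ldots,2,3,2,\ldots,2)$}, Ann. of Math. 175 (2012), 977--1000.
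\bibitem{Zh} J. Zhao, \emph{Identity families of multiple harmonic sums and multiple zeta star values}, J. Math. Soc. Japan 68 (2016), 1669--1694.
\end{thebibliography}

\appendix

\section{The analytic identity}\label{app:an}

We prove \eqref{eq:main} for real MZVs by telescoping, in the manner of Wilf and Zeilberger \cite{WZ}. A shift of $x$ or $y$ alone would produce alternating sums. The simultaneous shift $(x,y)\mapsto(x+1,y+1)$, applied to the combination $E$, produces classical ones.

After multiplication by $(x+y)(v+z)$, both sides of \eqref{eq:main} are holomorphic near the origin. We may therefore take $x,y,z$ small, real and generic. Put $\Sigma=S(x)+S(y)$ and $\Delta=S(x)-S(y)$.

\subsection{A difference equation}
Let
\[
T_n(x,y)=\frac x{n^2}\prod_{m<n}\Big(1-\frac{x^2}{m^2}\Big)\prod_{m>n}\Big(1-\frac{y^2}{m^2}\Big)=\frac{(-1)^{n-1}\,\Gamma(x+n)}{\Gamma(1+x-n)\Gamma(1+n+y)\Gamma(1+n-y)}\,.
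\]
By the definition of $G$, the function $g=xG$ equals $\sum_{n\geq1}nT_n/(n-z)$. It is entire in $x$ and $y$. At $z=0$ the sum telescopes to $\varphi=xG_2$, where
\[
G_2(x,y)=\frac{s(x)-s(y)}{y^2-x^2}\,.
\]

\begin{lem}\label{lem:rec}
We have
\begin{multline*}
(x+z)(y-z)E(x,y,z)+(x+1-z)(y+1+z)E(x+1,y+1,z)\\
=\Sigma\Big(\frac{x+z}{x+y}-\frac{x+1-z}{x+y+2}\Big)\,.
\end{multline*}
\end{lem}

\begin{proof}
A subscript $ij$ will mean evaluation at $(x+i,y+j)$. We have
\[
(x+1-n)T_n(x+1,y)=(x+n)T_n(x,y)\,,\qquad(n+1+y)T_n(x,y+1)=(n-y)T_n(x,y)\,.
\]
So the left sides below are independent of $z$, term by term, and setting $z=0$ gives
\begin{align*}
(x+1-z)g_{10}-(x+z)g_{00}&=(x+1)\varphi_{10}-x\varphi_{00}\,,\\
(y+1+z)g_{11}+(y-z)g_{10}&=(y+1)\varphi_{11}+y\varphi_{10}\,.
\end{align*}
Eliminating $g_{10}$, we find
\begin{multline*}
(x+z)(y-z)g_{00}+(x+1-z)(y+1+z)g_{11}\\
=x(y-z)\varphi_{00}+(y+1)(x+1-z)\varphi_{11}+z(x+1-y)\varphi_{10}\,.
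\end{multline*}
The pair $g^\tau$, $\varphi^\tau=yG_2$ satisfies the same two recurrences, with the sign of the second term changed on each side. It therefore satisfies the last equation with the sign of its final term changed. Since $E=g-g^\tau$, the left side of the lemma equals
\begin{multline*}
x(y-z)(x-y)G_2(x,y)+(y+1)(x+1-z)(x-y)G_2(x+1,y+1)\\
+z\big((x+1)^2-y^2\big)G_2(x+1,y)\,.
\end{multline*}
By the formula for $G_2$, this is
\[
(y-z)\Big(s(y)-\frac\Sigma{x+y}\Big)-(x+1-z)\Big(s(x+1)+\frac\Sigma{x+y+2}\Big)+z\big(s(y)-s(x+1)\big)\,.
\]
Now use $ys(y)-(x+1)s(x+1)=\Sigma$.
\end{proof}

Put $x_N=x+N$, $y_N=y+N$, $h_N=\sum_{n\leq N}1/n$ and
\[
\Lambda_N=(-1)^N(x_N+z)(y_N-z)E(x_N,y_N,z)-\Sigma\,\frac{x_N+z}{x_N+y_N}\,.
\]
Lemma~\ref{lem:rec} at $(x_{m-1},y_{m-1})$ gives
\begin{equation}\label{eq:tele}
\begin{aligned}
\nu_{m-1}\Lambda_{m-1}-\nu_m\Lambda_m&=\Sigma\,\frac{\nu_m(m+x+z)-\nu_{m-1}(m+x-z)}{2(m+u)}\\
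&=\frac{z\Sigma\,\nu_{m-1}}{v+z}\Big(\frac{z-v}{m+u}+\frac{2v}{m+y-z}\Big)\,.
\end{aligned}
\end{equation}

\subsection{The boundary term}

\begin{lem}\label{lem:limit}
As $N\to\infty$,
\[
\Lambda_N+z\Sigma h_N\longrightarrow-\frac\Sigma2+z\Sigma\big(A(v)-2A(2v)-A(z)\big)-\cos(\pi u)\frac{S(v+z)}{s(z)}\,.
\]
\end{lem}

\begin{proof}
Let $U=\sum_{n\geq1}(n-y)T_n/(n-z)$. Then $(y-z)g=y\varphi-zU$, and hence
\begin{equation}\label{eq:EU}
(x+z)(y-z)E=2(v+z)\,xyG_2-z\big((x+z)U+(y-z)U^\tau\big)\,.
\end{equation}
We evaluate this at $(x_N,y_N,z)$, which leaves $v$ unchanged. First,
\[
(-1)^Nx_Ny_NG_2(x_N,y_N)\longrightarrow-\frac{\Delta}{4v}\,.
\]
Next, the reflection formula gives
\[
(-1)^N(n-y_N)T_n(x_N,y_N)=\frac{\Gamma(x_N+n)}{\Gamma(1+y_N+n)}\cdot
\begin{cases}
S(y)\,\dfrac{\Gamma(1+y_N-n)}{\Gamma(1+x_N-n)}&\text{if }n\leq N\,,\\[2ex]
S(x)\,\dfrac{\Gamma(n-x_N)}{\Gamma(n-y_N)}&\text{if }n>N\,.
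\end{cases}
\]
Let $f(t)=(1+t)^{2v-1}|1-t|^{-2v}$. By Stirling's formula, the product of the two gamma quotients is $N^{-1}f(n/N)\big(1+O(|n-N|^{-1})\big)$, uniformly for $n\neq N$. For $n=N$ it is $O(N^{2v-1})$. The error terms and the term $n=N$ contribute $O(N^{2|v|-1}\log N)$ to $NU$. The singularity of $f$ at $1$ is integrable, and $f(t)=O(1/t)$ at infinity. Passing from Riemann sums to integrals, we get
\[
(-1)^NNU(x_N,y_N,z)=S(y)\Big(\sum_{n<N}\frac1{n-z}+\int_0^1\frac{f(t)-1}t\,dt\Big)+S(x)\int_1^\infty\frac{f(t)}t\,dt+o(1)\,.
\]

Put $H(t)=\sum_{n\geq1}\big(\frac1n-\frac1{n+t}\big)=\int_0^1\frac{1-\xi^t}{1-\xi}\,d\xi$. The finite sum above is $h_N-H(-z)+o(1)$. The substitution $\xi=|1-t|/(1+t)$ gives
\begin{align*}
\int_0^1\frac{f(t)-1}t\,dt&=-\log2-H(-2v)\,,\\
\int_1^\infty\frac{f(t)}t\,dt&=\int_0^1\frac{\xi^{-2v}}{1+\xi}\,d\xi=\log2+H(-v)-H(-2v)\,.
\end{align*}
The formula for $U^\tau$ follows by exchanging $x$ and $y$ and changing the sign of $z$. When we add the two, $\log2$ cancels. Since $H(\pm t)=-A(t)\pm e(t)$ with $e(t)=\frac1{2t}-\frac\pi2\cot\pi t$, we obtain
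\[
(-1)^NN(U+U^\tau)(x_N,y_N,z)=\Sigma\big(h_N-A(v)+2A(2v)+A(z)\big)-\Delta\big(e(v)+e(z)\big)+o(1)\,.
\]
Substitute this in \eqref{eq:EU}. The terms containing $\Delta$ add up to
\[
-\frac{(v+z)\Delta}{2v}+z\Delta\big(e(v)+e(z)\big)=-\frac{\pi z\Delta}2(\cot\pi v+\cot\pi z)=-\cos(\pi u)\frac{S(v+z)}{s(z)}\,,
\]
because $\Delta=2\cos(\pi u)S(v)$. The last term in the definition of $\Lambda_N$ tends to $-\Sigma/2$.
\end{proof}

Now sum \eqref{eq:tele} over $1\leq m\leq N$. Since $\nu_N=\nu+O(1/N)$ and $\Lambda_N=O(\log N)$, we get
\[
\Lambda_0=z\Sigma\,\frac{(z-v)K(u)+2vK(y-z)}{v+z}+\nu\lim_{N\to\infty}(\Lambda_N+z\Sigma h_N)\,.
\]
By Lemma~\ref{lem:limit}, this is \eqref{eq:main}.

\section{The motivic identity}\label{app:mot}

As in Brown's lift of Zagier's formula \cite{Br12}, we compare derivations and use the real identity to fix the coefficient of $\zm(N)$. The left side of \eqref{eq:main} was treated in \eqref{eq:dE}. For the right side we use $u,v,z$ as coordinates. Put $\kappa(t,t')=\psi\cK(t,t')$, which is a polynomial in $t,t',v,z$.

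\begin{lem}\label{lem:dK}
For $t'\in\{0,\eta\}$,
\[
\partial\cK(u,t')=\chi\,\cK(u,t')+\kappa(-\eta,t')\,\nu+\big(\kappa(u,t')-\kappa(-\eta,t')\big)\,.
\]
\end{lem}

\begin{proof}
We have $\Pi(t)=1+\cK(t,\rho)$. By \eqref{eq:prod}, the polynomial
\[
\chi(t):=\psi\Pi(t)=\gamma(t+v-z)+\gamma(t-v+z)-\gamma(t+\eta)-\gamma(t-\eta)
\]
is odd in $t$, and $\chi(u)=\chi$. Negating the points of $\rho$ turns it into $-\rho$, so \eqref{eq:anti} gives $\kappa(t,t')=\kappa(-t',-t)$. Therefore
\begin{equation}\label{eq:sym}
\kappa(t,\rho)=\chi(t)=\kappa(\rho,t)\,.
\end{equation}

Apply \eqref{eq:ihara} to $\cK(u,t')$, and sort the terms by the endpoints $t_i,t_j$ of the segment on which $\psi$ is evaluated. The full segment gives $\kappa(u,t')$. The segments from $u$ to a $\rho$ give $\chi\,\cK(u,t')$. The segments from one $\rho$ to another are replaced by the combination of points
\[
\sum_{\pm}\pm c\,\big(\kappa(\pm\eta,\rho)-\kappa(\rho,\pm\eta)\big)[\pm\eta]\,,
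\]
which is zero by \eqref{eq:sym}. The segments from a $\rho$ to $t'$ give
\[
c\,\kappa(\eta,t')\cK(u,\eta)-c\,\kappa(-\eta,t')\cK(u,-\eta)-\chi(t')\cK(u,t')\,.
\]
Since $c\,\cK(u,\eta)-c\,\cK(u,-\eta)=\nu-1$, this equals
\[
\chi(t')\big(\cK(u,\eta)-\cK(u,t')\big)+\kappa(-\eta,t')(\nu-1)\,.
\]
The first summand vanishes for $t'=0$ and for $t'=\eta$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:eval}]
Let $\Xi$ be the difference of the two sides of \eqref{eq:main}, divided by $S(x)+S(y)=2u\,s(u)\cos(\pi v)$. Its component $\Xi_N$ of weight $N$ lies in $\cH_N\otimes\Q(u,v,z)$ and is homogeneous of degree $N$. By Appendix~\ref{app:an}, every $\Xi_N$ has period zero. In particular $\Xi_0=\Xi_1=0$.

By \eqref{eq:dE}, Lemma~\ref{lem:dK} and $\partial\nu=\chi\nu$, we have
\begin{equation}\label{eq:dXi}
\partial\Xi=\chi\Xi+\lambda\nu+\mu\,.
\end{equation}
Here, with $\ell(t)=z\big((z-v)\kappa(t,0)+2v\kappa(t,\eta)\big)/\eta$,
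\begin{align*}
\lambda&=-\ell(-\eta)-z\,\psi\big(A(v)-2A(2v)-A(z)\big)\,,\\
\mu&=\frac{x+z}{x+y}\big((y-z)\psi(E)+\chi\big)-\ell(u)+\ell(-\eta)\,.
\end{align*}
Both lie in $\Q(u,v,z)$. The function $\lambda$ does not depend on $u$. The function $\mu$ vanishes at $u=-\eta$, because $x+z=u+\eta$.

Let $N\geq2$, suppose that $\Xi_n=0$ for $n<N$, and let $\psi$ have weight $w<N$. The weight zero component of \eqref{eq:dXi} is $\lambda+\mu=0$. Setting $u=-\eta$ shows that $\lambda=0$. The weight $N-w$ component is then $\partial\Xi_N=\chi\Xi_{N-w}=0$. By Theorem~\ref{thm:brown}, $\Xi_N$ is $\zm(N)$ times an element of $\Q(u,v,z)$. Its period is zero, so $\Xi_N=0$. By induction $\Xi=0$.
\end{proof}

\end{document}
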